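\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sll}[1]{\mkern-4mu\mathbin{/\mkern-5mu/}_{\mkern-4mu{#1}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\bL}{\overline{L}}
\newcommand{\bT}{\overline{T}}
\newcommand{\man}{\mathrm{man}}
\numberwithin{equation}{section}

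\title[Abelianizations at arbitrary levels]{Abelianizations of symplectic quotients at arbitrary levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group of rank $\ell$, and $M$ a Hamiltonian $G$-space. Crooks--Weitsman and Crooks--Pound present the symplectic quotients of $M$ at generic levels as torus quotients of an open subset of $M$. We give a topological condition on an arbitrary level that is necessary and sufficient for such a presentation to exist compatibly with the $G$-action. It holds at every regular level and at many non-generic levels, and a torus of rank $\ell+1$ then suffices. We also show, with no compatibility requirement, that the rank $\ell+1$ is optimal for every non-abelian $G$, and that a level can be abelianized for all $M$ if and only if it is regular. At each non-regular level, some compact $M$ has a quotient that is not homeomorphic to any symplectic quotient by a torus.
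\end{abstract}

\maketitle

\section{Introduction}

Consider a compact connected Lie group $G$ of rank $\ell$, and a Hamiltonian $G$-space $(M,\omega)$ with moment map $\mu:M\longrightarrow\g^*$. Each level $\xi\in\g^*$ has a coadjoint stabilizer $G_\xi$ and a symplectic quotient
$$M\sll{\xi}G\coloneqq\mu^{-1}(\xi)/G_\xi .$$
The latter is a symplectic manifold when the action on $\mu^{-1}(\xi)$ is free \cite{MW}, and a stratified symplectic space in general \cite{SL}. By an \textit{abelianization} of $M\sll{\xi}G$, we mean an isomorphism $U\sll{c}\T\cong M\sll{\xi}G$, where $\T$ is a compact torus with a Hamiltonian action on an open subset $U\subset M$. Its \textit{rank} is $\dim\T$.

Crooks--Weitsman \cite{CW} use the integrable systems of Guillemin--Sternberg \cite{GS} and Hoffman--Lane \cite{HL} to obtain abelianizations of rank $\frac12(\dim G+\ell)$ at the strongly regular levels. These levels form an open dense subset of the regular locus in $\g^*$. Crooks--Pound \cite{CP} extend this result to connected spaces whose moment images miss the regular locus. Their levels are the generic points of the \textit{principal stratum} of $M$, i.e. of the orbit-type stratum in $\g^*$ that meets $\mu(M)$ in a dense subset. Neither result applies to a non-regular level with a free action. This excludes the most familiar situation, that of a free quotient by a non-abelian group at level zero. Our aim is to treat all levels, and to find how small the torus can be.

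A system of $n\geq2$ non-colliding particles in $\R^3$ illustrates the issue. Here $G=\SO(3)$, and $\mu$ is the angular momentum. The Gelfand--Cetlin torus involves rotation about the axis of $\mu$, and so is undefined where $\mu=0$. The system nevertheless has another axis, which points from the first particle to the second. We will see that the existence of this equivariant map $M\longrightarrow S^2$ is enough to abelianize the quotient at zero angular momentum.

\subsection{Main results}
Let $\overline{G}_\xi$ be the quotient of $G_\xi$ that acts effectively on $\mu^{-1}(\xi)$. We call $\xi\in\mu(M)$ a \textit{split level} if there is a continuous equivariant map from $\mu^{-1}(\xi)$ to the full flag manifold of $\overline{G}_\xi$. This flag manifold is a point at all of the levels considered in \cite{CW,CP}. For a free action, $\xi$ is split precisely when the principal $G_\xi$-bundle $\mu^{-1}(\xi)\longrightarrow M\sll{\xi}G$ reduces to a maximal torus.

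We call an abelianization \textit{compatible} if, roughly speaking, it is induced by a common subset of the two level sets on which a subtorus of $\T$ acts through $G_\xi$; see Definition \ref{def:compatible}. The abelianizations in \cite{CW,CP} are compatible. Our first result is as follows.

\begin{theoremA}
Let $M$ be a Hamiltonian $G$-space, and let $\xi\in\mu(M)$ be arbitrary.
\begin{itemize}
\item[\textup{(i)}] The quotient $M\sll{\xi}G$ has a compatible abelianization if and only if $\xi$ is split. In this case, it has one of rank $\ell+1$.
\item[\textup{(ii)}] Suppose that $\xi$ is regular, or else that $\xi$ is split, $\mu^{-1}(\xi)$ is compact, and $G_\xi$ acts effectively on $\mu^{-1}(\xi)$. Then there is an abelianization of rank $\frac12(\dim G+\dim G_\xi)$ under which corresponding orbits have isomorphic stabilizers. In particular, the torus acts freely on its level set if and only if $G_\xi$ acts freely on $\mu^{-1}(\xi)$.
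\item[\textup{(iii)}] If $M$ is connected, then one Hamiltonian action of a torus of rank at most $\ell+1$, on a connected open dense subset of $M$, abelianizes the quotients at all levels in the principal stratum.
\end{itemize}
\end{theoremA}

The substance of (i) is the existence statement. The torus action that it provides is not pulled back from $\g^*$, and its domain need not be dense.

One would like to go further and abelianize every symplectic quotient, if necessary by abandoning compatibility. Our second result shows that this fails at every non-regular level. It also shows that the rank $\ell+1$ cannot be lowered. No relation between the torus action and the $G$-action is assumed.

\begin{theoremB}
Suppose that $G$ is not abelian.
\begin{itemize}
\item[\textup{(i)}] There is a connected Hamiltonian $G$-space $M$, with a free action and surjective moment map, such that $M\sll{\xi}G$ has an abelianization of rank $r$ if and only if $\xi$ is regular and $r\geq\ell+1$.
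\item[\textup{(ii)}] For each non-regular $\xi\in\g^*$, there is a compact connected Hamiltonian $G$-space $M$ such that $M\sll{\xi}G$ is not homeomorphic to a symplectic quotient of any symplectic manifold by a compact torus.
\end{itemize}
\end{theoremB}

The two theorems imply that \textit{$M\sll{\xi}G$ can be abelianized for all $M$ if and only if $\xi$ is regular}. Both outcomes occur in standard examples at central levels. The usual presentation of a full flag manifold as a quotient of a vector space can be abelianized, while that of the Grassmannian $\operatorname{Gr}(k,n)$ cannot if $k\geq2$ and $n$ is large.

Some other approaches to abelianization should be mentioned. Symplectic implosion \cite{GJS} applies at all levels, but replaces $M$ with a singular space; Theorem B(ii) shows that no smooth space could serve instead. Martin \cite{Martin} compares the quotients by $G$ and a maximal torus $T$ through the flag bundle $\mu^{-1}(0)/T\longrightarrow M\sll{0}G$. Kalashnikov--Moraru--Villacis \cite{KMV} use sections of this bundle over symplectic submanifolds of $\C^N\sll{}G$ to produce symplectic submanifolds of $\C^N\sll{}T$. For a free action, our splitting condition asks for a global section of the same bundle. Linear torus quotients are compared with finite group quotients by algebraic methods in \cite{HS,HSS}.

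\subsection{Organization}
Section \ref{sec:background} fixes notation and states the results that we quote. Split levels and compatible abelianizations are the subject of Section \ref{sec:split}. We prove Theorem A in Section \ref{sec:theorem}, and Theorem B in Section \ref{sec:obstructions}.

\section{Background and conventions}\label{sec:background}
We collect here the standard facts about compact groups and symplectic quotients that are used below.

\subsection{Compact groups}\label{sub:groups}
Fix an invariant inner product on $\g$. Given $a\in\g$, write $\mu^a$ for the corresponding component of $\mu$. Once a level $\xi\in\mu(M)$ has been chosen, we set
$$L\coloneqq G_\xi\quad\text{and}\quad Z\coloneqq\mu^{-1}(\xi).$$
The group $L$ is connected, contains the stabilizer of each point of $Z$, and contains a maximal torus $T$ of $G$. One calls $\xi$ \textit{regular} if $L=T$. Let $K\subset L$ be the kernel of the action on $Z$, and put $\bL\coloneqq L/K$. The image $\bT$ of $T$ is a maximal torus of $\bL$.

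We use the slice theorem freely, along with the following two facts about a closed subgroup $H$ of a compact Lie group $L$; see \cite[Chapters 0--II]{Bredon}. First, $H$ is the stabilizer of a vector in some orthogonal representation of $L$. Second, if $f:Z\longrightarrow L/H$ is continuous and equivariant, then the action map $L\times_Hf^{-1}(eH)\longrightarrow Z$ is a homeomorphism.

\subsection{Stratified symplectic spaces}\label{sub:stratified}
Submanifolds are embedded, but need not be closed and may have components of different dimensions. Partition $Z/L$ according to the conjugacy classes of stabilizers in $L$. The \textit{strata} of $M\sll{\xi}G$ are the connected components of the pieces. By \cite[Theorem 2.1]{SL}, the preimage in $Z$ of a stratum is a submanifold of $M$ that submerses onto the stratum, and the restriction of $\omega$ descends to a symplectic form on the stratum. An \textit{isomorphism} of symplectic quotients is a homeomorphism that maps each stratum symplectomorphically onto a stratum.

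We also need the local model for a quotient by a torus \cite[Theorem 5.1]{SL}. Each point has a neighborhood homeomorphic to a neighborhood of the origin in
\begin{equation}\label{eq:model}
\Big\{z\in\C^n:\sum_{i=1}^n|z_i|^2w_i=0\Big\}\Big/A,
\end{equation}
with the point corresponding to the origin. Here $A\subset\U(1)^n$ is a closed subgroup, and $w_1,\ldots,w_n$ are the weights of its Lie algebra on $\C^n$.

\subsection{The principal stratum}\label{sub:principal}
Choose a closed Weyl chamber $\ft_+^*\subset\g^*$, and let $\pi:\g^*\longrightarrow\ft_+^*$ send each element to the point where its orbit meets $\ft_+^*$. The points of an open face $\sigma\subset\ft_+^*$ have a common stabilizer $G_\sigma$. Write $T_\sigma$ for the identity component of the center of $G_\sigma$. One has $\dim T_\sigma=\dim\sigma$, and the restriction map $\sigma\longrightarrow\ft_\sigma^*$ is injective.

If $M$ is connected, there is a unique open face $\sigma$ for which $M_\sigma\coloneqq\mu^{-1}(G\cdot\sigma)$ is open and dense in $M$. The set $G\cdot\sigma$ is the principal stratum of $M$. It is known that $M_\sigma$ is connected, and that $[G_\sigma,G_\sigma]$ acts trivially on $\mu^{-1}(\sigma)$ \cite[Theorem 3.1]{LMTW}. The \textit{Guillemin--Sternberg action} of $T_\sigma$ on $M_\sigma$ is given by
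$$t*(g\cdot m)\coloneqq gt\cdot m,\qquad t\in T_\sigma,\ g\in G,\ m\in\mu^{-1}(\sigma).$$
It commutes with the $G$-action, preserves the fibers of $\mu$, and is Hamiltonian with moment map $(\pi\circ\mu)\vert_{\ft_\sigma}$; see \cite{GS,Lane} or \cite[Section 2.3]{Feher}.

\section{Split levels}\label{sec:split}
The two notions appearing in Theorem A(i) are defined in \ref{sub:definitions}, where we also prove the easier implication between them. Examples follow in \ref{sub:examples}.

\subsection{Definitions and relation to abelianization}\label{sub:definitions}
We use the notation of Section \ref{sub:groups}.

\begin{definition}
A level $\xi\in\mu(M)$ is \textit{split} if there is a continuous $L$-equivariant map $Z\longrightarrow\bL/\bT$.
\end{definition}

\begin{definition}\label{def:compatible}
Let $\varphi:U\sll{c}\T\longrightarrow M\sll{\xi}G$ be an abelianization, and let $\lambda$ be the moment map of the $\T$-action on $U$. We call $\varphi$ \textit{compatible} if there are a subtorus $S\subset\T$, an $S$-invariant subset $Y\subset\lambda^{-1}(c)\cap Z$, and a Lie group morphism $\tau:S\longrightarrow\bL$ with the following properties:
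\begin{itemize}
\item[\textup{(i)}] $s\cdot y=\tau(s)\cdot y$ for all $s\in S$ and $y\in Y$;
\item[\textup{(ii)}] the stabilizer $\bL_y$ is contained in $\tau(S)$ for all $y\in Y$;
\item[\textup{(iii)}] the inclusions of $Y$ induce homeomorphisms from $Y/S$ to $U\sll{c}\T$ and to $M\sll{\xi}G$, and $\varphi$ intertwines them.
\end{itemize}
\end{definition}

Condition (ii) is vacuous for a free action. The abelianizations in \cite{CW,CP} satisfy the definition with $Y=Z$, with $S$ the subtorus denoted there by $\T_{\mathrm{small}}$, and with $\tau$ surjective. The choice $Y=Z$ is impossible at a non-regular level with a free action, as the $L$-orbits are then not tori. We will therefore have to work with proper subsets of $Z$.

\begin{proposition}\label{prop:necessary}
If $M\sll{\xi}G$ has a compatible abelianization, then $\xi$ is split.
\end{proposition}

\begin{proof}
Consider the action map $\alpha:\bL\times_{\tau(S)}Y\longrightarrow Z$. By (i) and (iii), it induces a homeomorphism of $\bL$-orbit spaces. By (ii), it is injective on each orbit. It is therefore a continuous bijection. Orbit maps of compact group actions are proper, so the composite of $\alpha$ with $Z\longrightarrow Z/\bL$ is proper. It follows that $\alpha$ is proper, and hence a homeomorphism. We obtain an equivariant map $Z\longrightarrow\bL/\tau(S)$. Since the torus $\tau(S)$ is conjugate to a subgroup of $\bT$, the target maps equivariantly to $\bL/\bT$.
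\end{proof}

\subsection{Examples of split levels}\label{sub:examples}
Note that $\xi$ is split whenever $Z$ maps equivariantly to $L/T$.
\begin{itemize}
\item[(a)] Regular levels and levels in the principal stratum are split, because $\bL$ is then a torus.
\item[(b)] If $M$ maps equivariantly to $G/T$, then every central level is split. This covers the particle system in the introduction, and the product of any Hamiltonian $G$-space with a regular coadjoint orbit.
\item[(c)] If $L$ acts freely on $Z$, then $\xi$ is split if and only if $Z/T\longrightarrow Z/L$ has a section. The fiber $L/T$ is simply connected, so a section exists whenever $M\sll{\xi}G$ is homotopy equivalent to a complex of dimension at most two.
\item[(d)] Let $G=\prod_{i=1}^{n-1}\U(i)$ act on $M=\bigoplus_{i=1}^{n-1}\operatorname{Hom}(\C^i,\C^{i+1})$. At a suitable central level, $Z$ is compact and consists of tuples of injective maps, the action on $Z$ is free, and the quotient is the manifold of full flags in $\C^n$. The images of $\C^1,\ldots,\C^{i-1}$ form a full flag in each $\C^i$. This defines an equivariant map $Z\longrightarrow G/T$, and Theorem A(ii) yields a free abelianization. For $n\geq3$, the level is outside the principal stratum.
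\end{itemize}

\section{The abelianization theorem}\label{sec:theorem}
We now prove Theorem A. After two preparatory results in \ref{sub:preliminary}, we construct in \ref{sub:cross} a symplectic submanifold on which the reduction can be performed with a smaller group. Parts (i), (iii), and (ii) of Theorem A are then obtained in \ref{sub:split-proof}, \ref{sub:principal-proof}, and \ref{sub:free-proof}, respectively.

\subsection{Some preliminary results}\label{sub:preliminary}
The first result reduces the comparison of stratified symplectic structures to topology.

\begin{proposition}\label{prop:compare}
Let $X\subset M$ be a symplectic submanifold with a Hamiltonian action of a torus $S$, and let $Y$ be the level set of its moment map at $c$. Suppose that $Y\subset Z$, and that $\tau:S\longrightarrow\bL$ satisfies \textup{(i)} and \textup{(ii)} in Definition \ref{def:compatible}. If the induced map $\varphi:X\sll{c}S\longrightarrow M\sll{\xi}G$ is a homeomorphism, then it is an isomorphism.
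\end{proposition}

\begin{proof}
For $y\in Y$, we have $S_y=\tau^{-1}(\bL_y)$ and $\bL_y=\tau(S_y)$. If $y'\in Y$ is close to $y$, the slice theorem gives $S_{y'}\subset S_y$, and so $\bL_{y'}\subset\bL_y$. A compact Lie group is not isomorphic to a proper closed subgroup of itself. Hence $\bL_{y'}$ is conjugate to $\bL_y$ if and only if $\bL_{y'}=\bL_y$, which holds if and only if $S_{y'}=S_y$. This shows that $\varphi$ identifies the germs at each point of the two orbit-type pieces through that point. It therefore identifies the connected components of the pieces, i.e. the strata.

Let $\Sigma$ be a stratum of $X\sll{c}S$. The restriction $\Sigma\longrightarrow\varphi(\Sigma)$ is covered by an inclusion of submanifolds of $M$, each of which submerses onto its stratum. This restriction is therefore smooth. It preserves the symplectic forms, since both are induced by $\omega$. It is thus an immersion as well as a homeomorphism, and so is a symplectomorphism.
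\end{proof}

The second result says that passing to a symplectic submanifold is itself a reduction by a circle.

\begin{proposition}\label{prop:circle}
Let $X\subset M$ be a $T$-invariant symplectic submanifold. There are a $T$-invariant open neighborhood $U$ of $X$ and a Hamiltonian $\U(1)$-action on $U$ that commutes with $T$, fixes $X$ pointwise, and has a $T$-invariant moment map $\rho$ with $\rho^{-1}(0)=X$.
\end{proposition}

\begin{proof}
Let $p:E\longrightarrow X$ be the symplectic normal bundle. Give it a compatible Hermitian structure and a unitary connection, both $T$-invariant. Define a $1$-form on $E$ by $\theta_v(w)=\frac12\omega(v,w^{\mathrm{vert}})$. The closed form $p^*(\omega\vert_X)+\mathrm{d}\theta$ is invariant under $T$ and under scalar multiplication by $\U(1)$. Along the zero section, it agrees with $\omega$ on $TX\oplus E=TM\vert_X$. The equivariant Darboux--Weinstein theorem \cite{GSbook} gives a $T$-equivariant symplectomorphism from a neighborhood of the zero section to a neighborhood $U$ of $X$, equal to the identity on $X$. We may shrink the first neighborhood so that it is invariant under $T\times\U(1)$. Contracting $\theta$ with the generator of the circle action gives $\pm\frac12|v|^2$, and up to sign this is the required moment map.
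\end{proof}

\subsection{A cross-section theorem}\label{sub:cross}
When $H=L$, the next proposition is a form of the symplectic cross-section theorem \cite{GSbook}. For smaller $H$, we use the map to $L/H$ as a partial gauge fixing, which yields second-class constraints in the sense of Dirac \cite{Dirac}. The level set $Z$ is allowed to be singular.

\begin{proposition}\label{prop:cross}
Let $H\subset L$ be a closed subgroup, and suppose that there is a continuous equivariant map $Z\longrightarrow L/H$. Then there is an $H$-invariant symplectic submanifold $X\subset M$ with the following properties, where $Y\coloneqq X\cap Z$:
\begin{itemize}
\item[\textup{(i)}] $Y=\{x\in X:\mu(x)\vert_{\h}=\xi\vert_{\h}\}$;
\item[\textup{(ii)}] $Y$ is closed in $Z$, and the action map $L\times_HY\longrightarrow Z$ is a homeomorphism;
\item[\textup{(iii)}] the symplectic normal bundle of $X$ is a trivial symplectic vector bundle of rank $\dim G+\dim L-2\dim H$.
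\end{itemize}
\end{proposition}

\begin{proof}
We first replace the given map $f_0$ with a smooth one. Realize $L/H$ as an orbit in an orthogonal representation $V$ of $L$. For small $\epsilon>0$, nearest-point projection is a smooth equivariant retraction of the $\epsilon$-neighborhood of this orbit. Since $Z$ is closed, a partition of unity provides a smooth map $F:M\longrightarrow V$ with $|F-f_0|<\epsilon$ on $Z$. Averaging over $L$ makes $F$ equivariant and preserves this inequality. Composing with the retraction, we obtain a smooth equivariant map $f:W\longrightarrow L/H$ on an $L$-invariant open neighborhood $W$ of $Z$.

Take orthogonal decompositions $\fl=\h\oplus\fm$ and $\g=\fl\oplus\fq$, and consider the $H$-invariant set
$$X_0\coloneqq\{x\in W: f(x)=eH\text{ and }(\mu(x)-\xi)\vert_{\fm\oplus\fq}=0\}.$$
Put $Y\coloneqq X_0\cap Z=Z\cap f^{-1}(eH)$. Property (ii) holds by Section \ref{sub:groups}, and (i) holds for any $X$ with $Y\subset X\subset X_0$.

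Choose bases $\{a_i\}$ of $\fm$ and $\{b_j\}$ of $\fq$. Let $f_i$ be the components of $f$ in a chart centered at $eH$. In a neighborhood of $X_0$, this set is the common zero locus of the three families of functions
\begin{equation}\label{eq:constraints}
\mu^{a_i}-\xi(a_i),\qquad\mu^{b_j}-\xi(b_j),\qquad f_i.
\end{equation}
Let $\Pi(x)$ be their matrix of Poisson brackets at $x\in X_0$. At $y\in Y$, we have $\{\mu^a,\mu^b\}(y)=\pm\xi([a,b])$. This form vanishes if $a\in\fl$, and is non-degenerate on $\fq$. By equivariance, $\{\mu^{a_i},f_k\}(y)$ is, up to sign, the $k$th component of the image of $a_i$ under the isomorphism $\fm\longrightarrow T_{eH}(L/H)$. It follows that
$$\Pi(y)=\begin{pmatrix}0&0&P\\0&Q&*\\-P^{t}&*&*\end{pmatrix},$$
where $P$ and $Q$ are invertible and independent of $y$. Every matrix of this shape is invertible, whatever the starred blocks are.

Let $\Pi_0$ be the constant matrix in which the starred blocks are zero. The set
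$$X_1\coloneqq\{x\in X_0:(1-t)\Pi(x)+t\Pi_0\text{ is invertible for all }t\in[0,1]\}$$
is open in $X_0$ and contains $Y$. As $H$ is compact, the same is true of the $H$-invariant set $X\coloneqq\bigcap_{h\in H}h\cdot X_1$. Since $\Pi$ is invertible on $X$, the functions \eqref{eq:constraints} have independent differentials there, and $X$ is a symplectic submanifold. The Hamiltonian vector fields of these functions frame its symplectic normal bundle, and the matrix of $\omega$ in this frame is $\pm\Pi$. This form is homotopic through non-degenerate forms to a constant one, so the bundle is symplectically trivial. Its rank is $2\dim\fm+\dim\fq$, which proves (iii).
\end{proof}

\subsection{Abelianization at a split level}\label{sub:split-proof}
Together with Proposition \ref{prop:necessary}, the following proves Theorem A(i).

\begin{theorem}\label{thm:split}
If $\xi$ is split, then the action of $T$ extends to a Hamiltonian action of $\T\coloneqq T\times\U(1)$ on an open subset $U\subset M$, in such a way that the level set at $c\coloneqq(\xi\vert_{\ft},0)$ is contained in $Z$. The inclusion induces a compatible abelianization $U\sll{c}\T\cong M\sll{\xi}G$.
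\end{theorem}

\begin{proof}
Let $H\coloneqq TK$, so that $L/H=\bL/\bT$. Take $X$ and $Y$ from Proposition \ref{prop:cross}. The fixed point set $X^K$ is a symplectic submanifold containing $Y$. It is $T$-invariant because $T$ normalizes $K$. Let $X'$ be the union of the components of $X^K$ that meet $Y$; it is also $T$-invariant.

If $a$ belongs to the Lie algebra $\mathfrak{k}$ of $K$, then $\mathrm{d}\mu^a$ vanishes along $X^K$. Hence $\mu^a=\xi(a)$ on $X'$. Since $\h=\ft+\mathfrak{k}$, Proposition \ref{prop:cross}(i) becomes
$$Y=\{x\in X':\mu(x)\vert_{\ft}=\xi\vert_{\ft}\}.$$
Now apply Proposition \ref{prop:circle} to $X'$. The resulting action of $\T$ on $U$ has moment map $\lambda=(\mu\vert_{\ft},\rho)$, and $\lambda^{-1}(c)=Y$.

The torus $\T$ acts on $Y$ through the projection $\tau:\T\longrightarrow\bT$. Proposition \ref{prop:cross}(ii) shows that $L_y\subset H$, and so $\bL_y\subset\bT$, for all $y\in Y$. It also shows that $Y/\T=Y/H\longrightarrow Z/L$ is a homeomorphism. By Proposition \ref{prop:compare}, applied to the open submanifold $U$, this map is an isomorphism. Definition \ref{def:compatible} is satisfied with $S=\T$.
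\end{proof}

\begin{remark}
The word ``compatible'' cannot be deleted from Theorem A(i). The zero level of $T^*\R^3$ is not split for $\SO(3)$, since the action on it is effective and has a fixed point. Yet the inclusion $T^*\R^2\subset T^*\R^3$ induces an isomorphism $T^*\R^2\sll{0}\SO(2)\cong T^*\R^3\sll{0}\SO(3)$, both sides being $\R^2/\{\pm1\}$. Proposition \ref{prop:circle} turns this into an abelianization.
\end{remark}

\subsection{Simultaneous abelianization over the principal stratum}\label{sub:principal-proof}
Over the principal stratum, the additional circle can be taken inside $G$. Suppose that $M$ is connected, and adopt the notation of Section \ref{sub:principal}. Choose a morphism $\U(1)\longrightarrow T$ whose generator $\gamma\in\ft$ lies in the open positive Weyl chamber. Its action commutes with the Guillemin--Sternberg action. We obtain a Hamiltonian action of $T_\sigma\times\U(1)$ on $M_\sigma$ with moment map
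$$\lambda\coloneqq\big((\pi\circ\mu)\vert_{\ft_\sigma},\ \mu^\gamma\big).$$
Conjugate levels have isomorphic quotients, so the next result proves Theorem A(iii).

\begin{theorem}
Let $\xi\in\sigma$, and put $c\coloneqq(\xi\vert_{\ft_\sigma},\xi(\gamma))$. Then $\lambda^{-1}(c)=\mu^{-1}(\xi)$, and the identity map of this set induces an isomorphism
$$M_\sigma\sll{c}\big(T_\sigma\times\U(1)\big)\cong M\sll{\xi}G.$$
\end{theorem}

\begin{proof}
The first component of the equation $\lambda(m)=c$ says that $\mu(m)\in G\cdot\xi$. Because $\gamma$ is regular, the critical points of $\eta\mapsto\eta(\gamma)$ on $G\cdot\xi$ are the Weyl group translates $w\xi$. Each difference $\xi-w\xi$ is a non-negative combination of positive roots, so the maximum is attained only at $\xi$. This proves that $\lambda^{-1}(c)=Z$.

The torus acts on $Z$ through the evident morphism $T_\sigma\times\U(1)\longrightarrow T\longrightarrow\bL$. This morphism is surjective, as $L=T_\sigma[L,L]$ and $[L,L]\subset K$. Proposition \ref{prop:compare} now applies.
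\end{proof}

\subsection{Abelianization with the same stabilizers}\label{sub:free-proof}
The circle in Theorem \ref{thm:split} acts trivially on the level set. One can avoid this extra stabilizer by using a larger torus. The result below contains Theorem A(ii).

\begin{theorem}
Suppose that $\xi$ is regular, or that $Z$ is compact and admits a continuous equivariant map to $L/T$. Then $M\sll{\xi}G$ has an abelianization of rank $\frac12(\dim G+\dim L)$ under which corresponding orbits have isomorphic stabilizers.
\end{theorem}

\begin{proof}
Set $u\coloneqq\frac12(\dim G+\dim L)-\ell$, and let $D\subset\C^u$ denote a small open polydisc centered at $0$. In each case, we will find a symplectic submanifold $X\subset M$ with a Hamiltonian $T$-action such that
\begin{itemize}
\item[(a)] the level set $Y$ at $\xi\vert_{\ft}$ lies in $Z$, the action on $Y$ is that of $T\subset L$, and $L\times_TY\longrightarrow Z$ is a homeomorphism;
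\item[(b)] $X\times D$ is symplectomorphic to an open subset $U\subset M$.
\end{itemize}

In the compact case, apply Proposition \ref{prop:cross} with $H=T$. This gives (a), and shows that $Y$ is compact. By part (iii) of that proposition and the Darboux--Weinstein theorem, a neighborhood of $X$ in $M$ is symplectomorphic to a neighborhood of $X\times\{0\}$ in $X\times\C^u$. We obtain (b) on replacing $X$ with a relatively compact, $T$-invariant open neighborhood of $Y$ in $X$.

In the regular case, we may assume that $\xi$ lies in the interior of $\ft_+^*$. Near $\xi$, the map $\pi$ is a submersion whose fibers are the symplectic leaves. Weinstein's splitting theorem \cite{Weinstein} therefore identifies a neighborhood of $\xi$ in $\g^*$ with a Poisson product $\Omega\times D$. Here $\Omega\subset\ft^*$ is open and has the zero bracket, $\pi$ is the first projection, and $\xi$ corresponds to $(\xi,0)$. The pullbacks under $\mu$ of the real linear coordinates on $D$ have a constant, invertible matrix of Poisson brackets. Hence $X\coloneqq\mu^{-1}(\Omega\times\{0\})$ is a symplectic submanifold, and the Hamiltonian flows of these functions commute. The flows cover translations in $D$ and remain in $G$-orbits, which are compact. They consequently exist for as long as the translations remain in $D$, and they define a symplectomorphism $X\times D\cong\mu^{-1}(\Omega\times D)$. This is (b). The Guillemin--Sternberg action of $T$ preserves $X$, and it satisfies (a) with $Y=Z$.

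Now let $\T\coloneqq T\times\U(1)^u$ act on $U\cong X\times D$ by the product action. Choose a free $\U(1)^u$-orbit $\Lambda\subset D$. Then $Y\times\Lambda$ is a level set of the moment map, and the quotient at this level is isomorphic to $X\sll{\xi\vert_{\ft}}T$. The latter is isomorphic to $M\sll{\xi}G$ by (a) and Proposition \ref{prop:compare}. The stabilizer of $(y,z)\in Y\times\Lambda$ is $T_y\times\{1\}$, and $T_y=G_y$ by (a).
\end{proof}

\section{Obstructions to abelianization}\label{sec:obstructions}
This section contains the proof of Theorem B. Part (i) rests on a global obstruction for smooth quotients, given in \ref{sub:global}. Part (ii) rests on a local property of torus quotients, which is established in \ref{sub:local} and violated in \ref{sub:compact}.

\subsection{Smooth quotients and the optimal rank}\label{sub:global}
An abelianization of a smooth quotient embeds a torus bundle over that quotient into $M$. We obstruct this with the classical non-immersion argument based on Pontryagin classes \cite{MS}. Fix a faithful unitary representation $R$ of $G$, and set $k\coloneqq\dim_{\C}R$ and $s\coloneqq\dim G+1$.

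\begin{theorem}\label{thm:global}
Let $G$ be non-abelian, and let $M$ be a Hamiltonian $G$-space that is equivariantly diffeomorphic to an invariant open subset of $R^{\oplus n}$, where $n\geq8s^2$. Suppose that $Z=\mu^{-1}(\xi)$ is $4s$-connected and that $L$ acts freely on it. If $M\sll{\xi}G$ has an abelianization, then $\xi$ is regular and the rank of the abelianization is at least $\ell+1$.
\end{theorem}

\begin{proof}
Write $N\coloneqq M\sll{\xi}G$ and $2d\coloneqq\dim M-\dim N=\dim G+\dim L$, and note that $d<s$. Suppose that $U\sll{c}\T\cong N$, with level set $Y\subset U$. Since $N$ is a single stratum, all points of $Y$ have the same stabilizer $A\subset\T$. It follows that $Y$ is a submanifold of $M$ and that $q:Y\longrightarrow N$ is a principal $\T/A$-bundle. In particular,
\begin{equation}\label{eq:first}
TM\vert_Y\cong q^*TN\oplus E
\end{equation}
for a real vector bundle $E$ of rank $2d$. On the other hand, $\mu$ is a submersion along $Z$ and $TM$ is equivariantly trivial. Dividing $TM\vert_Z$ by $L$ therefore gives
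\begin{equation}\label{eq:second}
Z\times_LR^{\oplus n}\cong TN\oplus\big(Z\times_L(\fl\oplus\g)\big).
\end{equation}

As $Z$ is $2$-connected, we have $H^2(N;\mathbb{Z})\cong H^2(BL;\mathbb{Z})\cong\operatorname{Hom}(L,\U(1))$. The bundle $q$ is thus associated to $Z\longrightarrow N$ by a morphism $\chi:L\longrightarrow\T/A$. We claim that $\chi$ has finite kernel.

Assume otherwise, and choose a non-trivial morphism $\gamma:\U(1)\longrightarrow\ker\chi$. The bundle $S^{4s+1}\times_{\U(1)}Z\longrightarrow\C\mathbb{P}^{2s}$ defined by $\gamma$ has a section, because its fiber is $4s$-connected. This section amounts to a $\gamma$-equivariant map $S^{4s+1}\longrightarrow Z$, which descends to a map $\beta:\C\mathbb{P}^{2s}\longrightarrow N$. The bundle $\beta^*Y$ is associated to the Hopf bundle by $\chi\circ\gamma$, and so is trivial. Hence $\beta$ lifts to a map $\widetilde\beta:\C\mathbb{P}^{2s}\longrightarrow Y$.

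Let $a_1,\ldots,a_k$ be the weights of $\gamma$ on $R$, and set $a\coloneqq\max_i|a_i|>0$. The real representation $\fl\oplus\g$ of $\U(1)$ is a sum of $d$ complex lines, with weights $b_1,\ldots,b_d$. We have $|b_j|\leq2a$, since $\g\subset\operatorname{End}(R)$. Let $x$ generate $H^2(\C\mathbb{P}^{2s};\mathbb{Z})$. By \eqref{eq:first}, \eqref{eq:second}, and the triviality of $TM$, the total rational Pontryagin class of $\widetilde\beta^*E$ is
$$p(\widetilde\beta^*E)=p(\beta^*TN)^{-1}=\prod_{j=1}^d(1+b_j^2x^2)\prod_{i=1}^k(1+a_i^2x^2)^{-n}.$$
Write $e_j$ for the elementary symmetric functions of $b_1^2,\ldots,b_d^2$. Write $h_j$ for the complete symmetric functions of $a_1^2,\ldots,a_k^2$, each repeated $n$ times. The class $p_s(\widetilde\beta^*E)$ vanishes because $E$ has rank $2d<2s$. Taking the coefficient of $x^{2s}$ above, we obtain
\begin{equation}\label{eq:vanishing}
\sum_{j=0}^d(-1)^je_jh_{s-j}=0.
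\end{equation}
All terms in Newton's identity for $jh_j$ are non-negative, so $jh_j\geq h_1h_{j-1}\geq na^2h_{j-1}$. This implies that $h_{s-j}\leq(s/(na^2))^jh_s$. We also have $e_j\leq e_1^j\leq(4a^2d)^j$. Therefore
$$e_jh_{s-j}\leq(4ds/n)^jh_s\leq2^{-j}h_s.$$
Since $h_s>0$, the sum in \eqref{eq:vanishing} is positive. This contradiction proves the claim.

The claim implies that $\fl$ is abelian, i.e. that $\xi$ is regular, and that $\dim(\T/A)\geq\ell$. If $\dim A>0$, then $\dim\T\geq\ell+1$. If $A$ is finite, then $c$ is a regular value and $\dim N=\dim M-2\dim\T$. In that case $\dim\T=\frac12(\dim G+\ell)$, which is at least $\ell+1$ because $G$ is not abelian.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Let $m\coloneqq4s^2+k$, and let $Q\subset R^{\oplus m}$ be the open set of $m$-tuples that span $R$. The group $G$ acts freely on $Q$. Furthermore, $Q$ is homotopy equivalent to the Stiefel manifold of unitary $k$-frames in $\C^m$, which is $2(m-k)$-connected. Take $M\coloneqq T^*Q\cong Q\times R^{\oplus m}$. The moment map is linear and surjective on each cotangent fiber. Every level set is thus an affine bundle over $Q$, and so is $4s$-connected. Theorem \ref{thm:global} now applies at every level, with $n=2m$.

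Conversely, Theorem \ref{thm:split} gives an abelianization of rank $\ell+1$ at each regular level. All larger ranks are obtained by adding circles that act trivially.
\end{proof}

\begin{remark}
Take $G=\U(k)$ with $k\geq2$, and $M=(\C^k)^{\oplus n}$ with its quadratic moment map. At a non-zero central level in $\mu(M)$, the set $Z$ is a Stiefel manifold and the quotient is $\operatorname{Gr}(k,n)$. By Theorem \ref{thm:global}, this compact smooth quotient has no abelianization once $n\geq8(k^2+1)^2$.
\end{remark}

\subsection{The local topology of torus quotients}\label{sub:local}
Given a topological space $W$, let $W^{\man}\subset W$ be the open set of points that have a neighborhood homeomorphic to a Euclidean space.

\begin{proposition}\label{prop:torus}
Every point of a symplectic quotient by a compact torus has arbitrarily small open neighborhoods $W$ for which $W^{\man}$ is connected and $\pi_1(W^{\man})$ is abelian.
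\end{proposition}

\begin{proof}
We may work at the origin of \eqref{eq:model}, and let $W$ be defined by $|z|<\epsilon$. Consider the convex cone $C\coloneqq\{t\in\R_{\geq0}^n:\sum t_iw_i=0\}$. After discarding the coordinates that vanish identically on $C$, we may assume that $C^\circ\coloneqq C\cap\R_{>0}^n$ is dense in $C$. Let $W^\circ\subset W$ be the open set on which no coordinate vanishes. Polar coordinates give
$$W^\circ\cong\Big\{t\in C^\circ:\sum t_i<\epsilon^2\Big\}\times\big(\U(1)^n/A\big).$$
Hence $W^\circ$ is a connected manifold with abelian fundamental group, and it is dense in $W$. In particular, $W^{\man}$ is connected.

A point $[z]\in W$ has a basis of neighborhoods obtained as follows. Require $(|z_i'|^2)_i$ to lie in the intersection of $C$ with a small ball about $(|z_i|^2)_i$, require $\arg z_i'$ to lie in a small arc about $\arg z_i$ whenever $z_i\neq0$, and take the image in $W$. Each such neighborhood meets $W^\circ$ in the image of a product of a non-empty convex set, arcs, and circles. This intersection is non-empty and connected.

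Let $\widetilde W^\circ$ be the preimage of $W^\circ$ in the universal cover of $W^{\man}$. Every point of the cover has a neighborhood that meets $\widetilde W^\circ$ in a non-empty connected set. The closures of the components of $\widetilde W^\circ$ therefore partition the cover into open sets, and $\widetilde W^\circ$ must be connected. This means that $\pi_1(W^\circ)\longrightarrow\pi_1(W^{\man})$ is surjective.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\Gamma$ be a finite, solvable, non-abelian group. Let $V$ be an orthogonal representation of $\Gamma$ in which each non-identity element has a fixed subspace of codimension at least $4$. Then no open neighborhood of the origin in $V/\Gamma$ is homeomorphic to an open subset of a symplectic quotient by a compact torus.
\end{proposition}

\begin{proof}
Let $V_{\mathrm{free}}$ be the set of points with trivial stabilizer. We first show that $(V/\Gamma)^{\man}=V_{\mathrm{free}}/\Gamma$. Suppose that $\Gamma_v\neq\{e\}$, and let $\Delta\subset\Gamma_v$ be minimal among the non-trivial stabilizers of points of $V$. The points with stabilizer exactly $\Delta$ are dense in $V^\Delta$, which contains $v$. Since $(V/\Gamma)^{\man}$ is open, it suffices to show that the image of such a point $v'$ is not a manifold point.

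Minimality implies that $\Delta$ acts freely on the unit sphere $\Sigma$ in $(V^\Delta)^\perp$, and $\dim\Sigma\geq3$. Near $[v']$, the space $V/\Gamma$ is the product of $\R^j$ with the open cone on $\Sigma/\Delta$, where $j=\dim V^\Delta$. Its local homology in degree $j+2$ is therefore
$$H_1(\Sigma/\Delta;\mathbb{Z})\cong\Delta/[\Delta,\Delta].$$
This group is non-zero because $\Delta$ is solvable. As $j+2<\dim V$, the point $[v']$ is not a manifold point.

Now let $B\subset V$ be an open ball centered at the origin. The codimension hypothesis makes $B\cap V_{\mathrm{free}}$ simply connected. Thus $\pi_1((B/\Gamma)^{\man})\cong\Gamma$, and inclusions of such balls induce isomorphisms. If the proposition were false, we could find $B'/\Gamma\subset W\subset B/\Gamma$ with $W$ as in Proposition \ref{prop:torus}. An automorphism of $\Gamma$ would then factor through the abelian group $\pi_1(W^{\man})$, which is impossible.
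\end{proof}

\subsection{A compact counterexample at each non-regular level}\label{sub:compact}
It remains to realize one of these singularities at a prescribed level.

\begin{proof}[Proof of Theorem B(ii)]
Since $\xi$ is not regular, $L$ has a root. There is consequently a morphism $\operatorname{SU}(2)\longrightarrow L$ with kernel contained in $\{\pm1\}$. Let $\Gamma\subset L$ be the image of the binary dihedral group of order $12$. It is solvable, and it is non-abelian because it surjects onto the symmetric group $S_3$.

Choose a real orthogonal representation $F$ of $G$ and a vector $v\in F$ with $G_v=\Gamma$. With $R$ a faithful unitary representation as before, consider the compact connected Hamiltonian $G$-spaces
$$M'\coloneqq(G\cdot\xi)\times\mathbb{P}(F_{\C}\oplus\C)\quad\subset\quad M\coloneqq(G\cdot\xi)\times\mathbb{P}(F_{\C}\oplus\C\oplus R\oplus R),$$
where $G$ acts trivially on $\C$. The moment map is the sum of the inclusion $G\cdot\xi\subset\g^*$ and the Fubini--Study moment map. The $a$-component of the latter at $[w]$ is a constant multiple of $\langle a\cdot w,w\rangle/|w|^2$. It vanishes at $w=(v,1,0,0)$, since $v$ is real and $a$ acts skew-symmetrically on $F$. The point $m\coloneqq(\xi,[w])$ therefore lies in $Z$, and its stabilizer is $L\cap G_v=\Gamma$.

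As $\Gamma$ is finite, $Z$ is a manifold near $m$, with $T_mZ=(\g\cdot m)^\omega$. The slice theorem identifies a neighborhood of $[m]$ in $M\sll{\xi}G$ with $V/\Gamma$, where $V\coloneqq T_mZ/(\fl\cdot m)$. The symplectic normal space to $M'$ at $m$ is the $\Gamma$-module $R\oplus R$. Since $\g\cdot m\subset T_mM'$, this normal space lies in $T_mZ$ and injects into $V$. Each non-identity element of $\Gamma$ thus has a fixed subspace of real codimension at least $4$ in $V$. The result follows from Proposition \ref{prop:finite}.
\end{proof}

\end{document}
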